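\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\edge}[2]{\mathrel{\overset{#1}{\underset{#2}{-\!\!\!-\!\!\!-\!\!\!-}}}}
\newcommand{\arr}[2]{\mathrel{\overset{#1}{\underset{#2}{-\!\!\!-\!\!\!\longrightarrow}}}}

\begin{document}

\title{A short proof of the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60; Secondary 14E05, 11B83}

\begin{abstract}
The Caterpillar Lemma of Fomin and Zelevinsky guarantees that certain compositions of birational maps are given by Laurent polynomials. We prove it in half a page, by showing that the hardest step of the standard argument can be left out. The hypotheses become weaker in the process. We also give short, self-contained proofs of Laurentness for the cube and octahedron recurrences and for the Gale--Robinson sequences.
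\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fomin and Zelevinsky \cite{FZ} traced the Laurent property of many recurrences to one theorem, the Caterpillar Lemma. The purpose of this paper is to simplify its proof. We start with some of the recurrences in question.

Call a nonempty subset $H$ of a partially ordered set \emph{admissible} if it is closed upwards and each of its elements has only finitely many elements of $H$ below it.

\begin{example}[The cube recurrence]
Order $\ZZ^3$ coordinatewise, let $e_1,e_2,e_3$ be its standard basis, and put $\one=e_1+e_2+e_3$. For an admissible set $H\subset\ZZ^3$, consider the relations
\begin{equation}\label{eq:cube}
y_h\,y_{h+\one}=\alpha\, y_{h+e_1}y_{h+e_2+e_3}+\beta\, y_{h+e_2}y_{h+e_1+e_3}+\gamma\, y_{h+e_3}y_{h+e_1+e_2}
\quad(h\in H).
\end{equation}
They determine all the $y_h$ from the entries indexed by $H_\init=\{h\in H: h-\one\notin H\}$, which we take to be indeterminates.
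\end{example}

\begin{theorem}[{\cite[Theorem~1.2]{FZ}}]\label{th:cube}
All entries of the array \eqref{eq:cube} belong to the ring $\ZZ[\alpha,\beta,\gamma][y_a^{\pm1}:a\in H_\init]$.
\end{theorem}

This recurrence is due to J.~Propp. Its entries were interpreted combinatorially by Carroll and Speyer~\cite{CS}.

\begin{example}[The Gale--Robinson sequence]
Given positive integers $p,q,r$ with sum $n$, define $y_n,y_{n+1},\dots$ from indeterminates $y_0,\dots,y_{n-1}$ by
\begin{equation}\label{eq:GR}
y_k\,y_{k+n}=\alpha\, y_{k+p}y_{k+n-p}+\beta\, y_{k+q}y_{k+n-q}+\gamma\, y_{k+r}y_{k+n-r}.
\end{equation}
\end{example}

\begin{theorem}[{\cite[Theorems~1.4 and~1.8]{FZ}}]\label{th:GR}
All terms of the sequence \eqref{eq:GR} belong to $\ZZ[\alpha,\beta,\gamma][y_0^{\pm1},\dots,y_{n-1}^{\pm1}]$. The same holds for the two-term recurrence in which $\gamma=0$.
\end{theorem}

\begin{example}[The octahedron recurrence]
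Order the lattice of triples $(i,j,k)\in\ZZ^3$ with even sum by declaring $(i,j,k)\le(i',j',k')$ when $|i'-i|+|j'-j|\le k'-k$. For an admissible subset $H$, impose the relations
\begin{equation}\label{eq:oct}
y_h\,y_{h+2e_3}=\alpha\, y_{h+e_3+e_1}y_{h+e_3-e_1}+\beta\, y_{h+e_3+e_2}y_{h+e_3-e_2}\quad(h\in H).
\end{equation}
The indeterminates are now indexed by $H_\init=\{h\in H:h-2e_3\notin H\}$.
\end{example}

\begin{theorem}[{\cite[Theorem~1.6]{FZ}}]\label{th:oct}
All entries of the array \eqref{eq:oct} belong to the ring $\ZZ[\alpha,\beta][y_a^{\pm1}:a\in H_\init]$.
\end{theorem}

A combinatorial proof was found by Speyer~\cite{Sp}.

\medskip

The Caterpillar Lemma (Theorem~\ref{th:cat} below) is proved by examining three consecutive exchanges of variables,
\[
(x,y)\longrightarrow(z,y)\longrightarrow(z,u)\longrightarrow(v,u),
\]
and the Laurent polynomial rings $\LL_0,\LL_1,\LL_2,\LL_3$ of the four clusters. The argument in \cite[Lemma~2.2]{FZ} establishes three facts:
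\[
v\in\LL_0,\qquad \gcd(z,u)=1,\qquad \gcd(z,v)=1.
\]
Together they give $\LL_1\cap\LL_3\subset\LL_0$. The first two follow at once from the hypotheses. The work lies in the third, for which one computes $v$ modulo $z$ by the chain rule and studies how the answer depends on~$x$. The same three facts are used in the textbook proof for cluster algebras \cite[Section~3.3]{FWZ}, by Lam and Pylyavskyy \cite[Section~5]{LP}, and recently by Fei \cite[Lemma~1.2 and Theorem~1.3]{Fei}. For cluster algebras, where the exchange polynomials are binomials, there are also the proof of Berenstein, Fomin and Zelevinsky \cite{BFZ}, which finds generators for the upper bounds of rank two, and that of Gross, Hacking and Keel \cite{GHK}, which uses blowups of toric varieties.

Our observation is that the third fact is not needed. The induction supplies membership in $\LL_2$ at no cost, and an element of $\LL_2\cap\LL_3$ can be written without negative powers of~$v$. Thus $v$ never enters a denominator, and its divisors are irrelevant. The hypotheses that served to control those divisors can then be dropped.

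The ingredients are borrowed. The three-exchange configuration and the comparison of coprime denominators come from \cite{FZ1,FZ}. The description of the intersection of two adjacent Laurent rings comes from \cite[Section~4]{BFZ}, and the induction is arranged around upper bounds as in \cite{BFZ,Fei}. What we have not found in the literature is their combination in Lemma~\ref{lem:three}.

Section~\ref{sec:cat} contains the entire proof of the Caterpillar Lemma. Section~\ref{sec:one} gives an example covered by this proof in which $\gcd(z,v)\ne1$. Theorems~\ref{th:cube}, \ref{th:GR} and~\ref{th:oct} are proved in Section~\ref{sec:three}; there, one identity replaces the six successive substitutions used in \cite{FZ} for the cube recurrence. None of the proofs relies on a cited result.

\section{The Caterpillar Lemma}\label{sec:cat}

We recall the setting of \cite{FZ}. Fix a unique factorization domain $\AAA$ and integers $n\ge2$, $m\ge1$. The \emph{caterpillar} $\TT_{n,m}$ is the tree obtained from an oriented path $s_1\to\cdots\to s_m$, the \emph{spine}, by attaching leaves until every $s_r$ has degree~$n$. The \emph{root} $t_0$ is a leaf attached to~$s_1$. The edges are labeled so that each of $1,\dots,n$ occurs once at each spine vertex.

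A \emph{generalized exchange pattern} assigns to each edge, with label $k$ say, a nonzero polynomial $P\in\AAA[x_1,\dots,x_n]$ free of~$x_k$. Starting from indeterminates at $t_0$, one attaches a \emph{cluster} $\mathbf{x}(t)=(x_1(t),\dots,x_n(t))$ to every vertex by requiring that
\begin{equation}\label{eq:exchange}
x_k(t)\,x_k(t')=P(\mathbf{x}(t)),\qquad x_i(t)=x_i(t')\quad(i\ne k)
\end{equation}
for every edge $t\edge{k}{P}t'$. An exchange preserves algebraic independence, so each
\[
\LL(t)=\AAA[x_1(t)^{\pm1},\dots,x_n(t)^{\pm1}]
\]
is a Laurent polynomial ring, and hence a unique factorization domain.

\begin{theorem}[The Caterpillar Lemma]\label{th:cat}
Suppose that for every path
\[
\bullet\edge{i}{P}\bullet\arr{j}{Q}\bullet\edge{i}{R}\bullet
\]
whose middle edge is an arrow of the spine, the following hold in $\AAA[x_1^{\pm1},\dots,x_n^{\pm1}]$, with $Q_0=Q|_{x_i=0}$:
\begin{align}
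&\text{$P$ and $Q_0$ are coprime;}\label{eq:C1}\\
&\text{$P$ divides $R|_{x_j\leftarrow Q_0/x_j}$.}\label{eq:C2}
\end{align}
Then $x_k(t)\in\LL(t_0)$ for all $k$ and all vertices $t$ of $\TT_{n,m}$.
\end{theorem}

This contains \cite[Theorem~2.1]{FZ}. Indeed, that theorem assumes that $P$ and $Q_0$ are coprime polynomials, which gives \eqref{eq:C1}, and that $R|_{x_j\leftarrow Q_0/x_j}=LQ_0^bP$ for some $b\ge0$ and some Laurent monomial $L$ over $\AAA$, which gives \eqref{eq:C2}. Its further assumptions (that the coefficient of $L$ is coprime to $P$, and that no variable divides an exchange polynomial) will not be used.

\begin{proof}
We first treat three exchanges by themselves.

\begin{lemma}\label{lem:three}
Let $B$ be a unique factorization domain, and let $P,R\in B[T^{\pm1}]$ and $Q\in B[T]$ be nonzero. For indeterminates $x,y$, put
\[
z=P(y)/x,\qquad u=Q(z)/y,\qquad v=R(u)/z,
\]
and let $\LL_0,\LL_1,\LL_2,\LL_3$ be the Laurent polynomial rings over $B$ in $(x,y)$, $(z,y)$, $(z,u)$, $(v,u)$, respectively. If $P(y)$ and $Q(0)$ are coprime in $\LL_0$, and $v\in\LL_0[1/u]$, then
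\[
\LL_1\cap\LL_2\cap\LL_3\subset\LL_0 .
\]
\end{lemma}

\begin{proof}
The elements $z$ and $u$ lie in $\LL_0$. They are coprime there, because $xz=P(y)$ and $yu\equiv Q(0)\bmod z$.

Let $X\in\LL_1\cap\LL_2\cap\LL_3$, and write $X=\sum_k c_kz^k=\sum_k d_kv^k$ with $c_k,d_k\in B[u^{\pm1}]$. Since $v=R(u)/z$, comparing powers of $z$ gives $c_{-k}z^{-k}=d_kv^k$. Therefore
\[
X=\sum_{k\ge0}c_kz^k+\sum_{k>0}d_kv^k\in\LL_0[1/u].
\]
We also have $X\in\LL_1\subset\LL_0[1/z]$. The reduced denominator of $X$ thus divides a power of $u$ and a power of $z$, so it is a unit.
\end{proof}

For a spine vertex $s$, let $\UU(s)$ be the intersection of the rings $\LL(t)$, where $t$ runs over $s$ and its $n$ neighbors. We claim that
\begin{equation}\label{eq:U}
\UU(s')\subset\UU(s)\quad\text{for every arrow } s\to s'.
\end{equation}
Both $\LL(s)$ and $\LL(s')$ contain $\UU(s')$ by definition. Any neighbor $t\ne s'$ of $s$ begins a path $t\edge{i}{P}s\arr{j}{Q}s'\edge{i}{R}t'$. This is the situation of Lemma~\ref{lem:three}, with
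\[
x=x_i(t),\qquad y=x_j(t),\qquad B=\AAA[x_k(t)^{\pm1}:k\ne i,j].
\]
Coprimality holds by \eqref{eq:C1}. Since $P(y)=xz$, condition \eqref{eq:C2} gives
\[
R(u)\equiv R\bigl(Q(0)/y\bigr)\equiv0 \pmod{z\LL_0},
\]
so that $v\in\LL_0$. The lemma yields $\UU(s')\subset\LL(t)$, proving \eqref{eq:U}.

Now let $t$ be any vertex; it equals or is adjacent to a spine vertex~$s$. By \eqref{eq:exchange}, the ring $\UU(s)$ contains $\mathbf{x}(s)$. It also contains each neighboring variable $P(\mathbf{x}(s))/x_k(s)$, because each ring in the intersection has either this variable or $x_k(s)^{-1}$ among its generators. Hence
\[
\mathbf{x}(t)\subset\UU(s)\subset\UU(s_1)\subset\LL(t_0).\qedhere
\]
\end{proof}

\section{One-dimensional recurrences}\label{sec:one}

The applications of the Caterpillar Lemma in \cite{FZ} are unaffected by the change of proof. The following one shows that the coprimality of $z$ and $v$ is not concealed in our argument: under the hypotheses of Theorem~\ref{th:cat}, it can be false.

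\begin{example}
Let $y_{k-1}y_{k+1}=(1+y_k)^k$ for $k\ge1$. These are the exchange relations along the path $\TT_{2,m}$. For three consecutive edges we have
\[
P=(1+x_j)^k,\qquad Q_0=1,\qquad R|_{x_j\leftarrow1/x_j}=x_j^{-k-2}(1+x_j)^{k+2}.
\]
Conditions \eqref{eq:C1}--\eqref{eq:C2} hold, although those of \cite{FZ} do not, and so every $y_k$ lies in $\ZZ[y_0^{\pm1},y_1^{\pm1}]$. Here the non-unit $z=y_2=(1+y_1)/y_0$ divides
\[
v=y_4=y_2^2\,(y_0+y_2+2)^3/y_1^3 .
\]
\end{example}

\section{Three-dimensional recurrences}\label{sec:three}

We begin with what \eqref{eq:cube} and \eqref{eq:oct} have in common. Write $h^+=h+\one$ in the first case and $h^+=h+2e_3$ in the second. Let $o$ be a minimal element of an admissible set~$H$. Then $H'=H-\{o\}$ is admissible, and $H'_\init$ is obtained from $H_\init$ by replacing $o$ with~$o^+$. The recurrence reads $y_o\,y_{o^+}=Q$, where $Q$ involves only entries $y_h$ with $o<h<o^+$, all of which are initial for both $H$ and~$H'$. Thus passing from $H$ to $H'$ is an exchange.

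These exchanges play the role of the spine. For the leaves, we shall give, for every admissible $H$ and every $a\in H_\init$, a nonzero element
\[
W_a(H)\in C_a(H):=\AAA[y_b^{\pm1}:b\in H_\init-\{a\}].
\]

\begin{lemma}\label{lem:W}
Suppose that, for all $H$ and $o$ as above and all $a\in H_\init-\{o\}$,
\begin{align}
&\text{$W_o(H)$ and $W_{o^+}(H')$ are equal to $Q$ up to units of $C_o(H)$;}\label{eq:W1}\\
&W_a(H')-W_a(H)\in y_a\,C_a(H)[y_{o^+}^{-1}];\label{eq:W2}\\
&\text{$W_a(H)$ and $Q_0=Q|_{y_a=0}$ are coprime in $C_a(H)$.}\label{eq:W3}
\end{align}
Then every $y_h$ with $h\in H$ lies in $\LL(H)=\AAA[y_b^{\pm1}:b\in H_\init]$.
\end{lemma}

\begin{proof}
Put $\LL_a(H)=C_a(H)[(W_a(H)/y_a)^{\pm1}]$, and let $\UU(H)$ be the intersection of $\LL(H)$ with all the $\LL_a(H)$. It contains the initial entries of~$H$. By \eqref{eq:W1}, $\LL_o(H)=\LL(H')$ and $\LL(H)=\LL_{o^+}(H')$. For $a\ne o$, apply Lemma~\ref{lem:three} with
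\[
x=W_a(H)/y_a,\quad y=y_o,\quad z=y_a,\quad u=y_{o^+},\quad v=W_a(H')/y_a,
\]
and with $B$ the Laurent ring in the remaining initial entries. Its hypotheses hold by \eqref{eq:W3} and \eqref{eq:W2}, the latter giving $v-x\in\LL_0[1/u]$. We obtain $\UU(H')\subset\LL_a(H)$, and so $\UU(H')\subset\UU(H)$. Finally, any $h\in H$ becomes initial once the finitely many elements below it have been removed, one minimal element at a time. Hence $y_h\in\UU(H)$.
\end{proof}

To check \eqref{eq:W3}, we use the \emph{width} of a nonzero Laurent polynomial in a variable, that is, the highest exponent of that variable minus the lowest. Widths add under multiplication.

The elements $W_a$ below are closed forms, up to monomial factors, of the polynomials computed recursively in \cite[Section~4]{FZ}. For the cube recurrence, the idea of reading them off a rhombus tiling is due to Henriques and Speyer \cite{HS}; see also \cite{LP}. For the octahedron recurrence, they are the usual exchange binomials of cluster theory.

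\begin{proof}[Proof of Theorem~\ref{th:cube}]
Let $\AAA=\ZZ[\alpha,\beta,\gamma]$ and $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma)$. A \emph{tile} of $H$ is a unit lattice square with all four vertices in $H_\init$. The square with lowest vertex $s$ and normal $e_k$ has highest vertex $s+\one-e_k$, so it is a tile exactly when
\begin{equation}\label{eq:tile}
s\in H\quad\text{and}\quad s-e_k\notin H.
\end{equation}
Define
\[
W_a(H)=\sum w\,\frac{y_d}{y_b\,y_c},
\]
where the sum runs over the tiles containing $a$; the vertex $d$ is opposite to $a$, and $b,c$ are the other two vertices. For a tile with normal $e_k$, the weight $w$ is $\alpha_k$ if $a$ is its lowest or highest vertex, and $\alpha\beta\gamma/\alpha_k$ otherwise.

Translate so that $o=000$ and $o^+=111$. By \eqref{eq:tile}, passing to $H'$ replaces the three faces of the cube $[0,1]^3$ containing $000$ by the three containing $111$, and changes no other tile. In particular,
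\[
W_{000}(H)=\frac{Q}{y_{100}\,y_{010}\,y_{001}},\qquad
W_{111}(H')=\frac{Q}{y_{011}\,y_{101}\,y_{110}},
\]
which is \eqref{eq:W1}.

If $a$ is not a vertex of this cube, then $W_a$ does not change. For $a=100$, the recurrence shows that $W_a(H')-W_a(H)$ equals
\begin{equation}\label{eq:identity}
\frac{\alpha\,y_{111}}{y_{110}\,y_{101}}
-\frac{\alpha\beta\,y_{010}}{y_{000}\,y_{110}}
-\frac{\alpha\gamma\,y_{001}}{y_{000}\,y_{101}}
=y_{100}\cdot\frac{\alpha^2\,y_{011}}{y_{000}\,y_{110}\,y_{101}}.
\end{equation}
The relation $y_{000}y_{111}=Q$ and the weights are preserved by permuting the coordinates together with the $\alpha_k$, and by the reflection $h\mapsto\one-h$, which swaps the old faces with the new ones. These symmetries carry \eqref{eq:identity} to the other five vertices, proving \eqref{eq:W2}.

For \eqref{eq:W3}, note first that $a$ lies on at least three tiles. Indeed, subtracting $e_1,e_2,e_3$ in the three cyclic orders gives three edge-disjoint paths from $a\in H$ to $a-\one\notin H$. Each has a step satisfying \eqref{eq:tile}, and the corresponding tile contains~$a$.

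The polynomial $Q_0$ is irreducible, being a linear form in two or three of $\alpha,\beta,\gamma$ with invertible coefficients. Suppose that $W_a(H)=FQ_0$. Each variable $y_d$ occurs in just one term of $W_a(H)$, with exponent~$1$. Fix one such $d$. One of the two factors has width $0$ in $y_d$; it then divides the term containing $y_d$, and so is a single term. This factor must be~$F$. Hence $Q_0$ has as many terms as $W_a(H)$, that is, at least three. It follows that $Q_0=Q$, and $a$ is not a vertex of the cube, say $a_k\notin\{0,1\}$. Then one of the points $e_k$, $\one-e_k$ differs from $a$ by at least $2$ in the $k$th coordinate. In the corresponding variable, $Q$ has width $1$ while $W_a(H)$ has width $0$, a contradiction.
\end{proof}

The passage from arrays to sequences is Propp's, as presented in \cite{FZ}.

\begin{proof}[Proof of Theorem~\ref{th:GR}]
Fix $N\ge0$ and put $\ell(i,j,k)=N+pi+qj+rk$. The set $H=\{h:\ell(h)\ge0\}$ is admissible, with $H_\init=\{h:0\le\ell(h)<n\}$. The array $(y_{\ell(h)})_{h\in H}$ satisfies \eqref{eq:cube}, and its entries are nonzero because \eqref{eq:GR} is subtraction-free. By induction on $h$, it is therefore the specialization of the array of Laurent polynomials given by Theorem~\ref{th:cube}. Its entry at the origin is~$y_N$. The argument is the same when $\gamma=0$.
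\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oct}]
By induction on $h$, each $y_h$ has $\alpha$-adic valuation $0$, since the two terms on the right of \eqref{eq:oct} have valuations $1$ and~$0$. The same goes for~$\beta$. It is thus enough to prove Laurentness over $\AAA=\ZZ[\alpha^{\pm1},\beta^{\pm1}]$.

The set $H_\init$ is the graph of a function $\eta:\ZZ^2\to\ZZ$ whose values at adjacent points differ by $\pm1$, and we index the initial entries by~$\ZZ^2$. Passing to $H'$ raises $\eta$ by $2$ at a local minimum~$o$. For $a\in\ZZ^2$, put $\varepsilon_d=\eta(a+d)-\eta(a)$ and $W_a=1+Y_a$, where
\[
Y_a=\prod_{d=\pm e_1}\Bigl(\frac{y_{a+d}^2}{\beta\,y_{a+d+e_2}\,y_{a+d-e_2}}\Bigr)^{\varepsilon_d/2}
\prod_{d=\pm e_2}\Bigl(\frac{\alpha\,y_{a+d+e_1}\,y_{a+d-e_1}}{y_{a+d}^2}\Bigr)^{\varepsilon_d/2}.
\]
When exponents are collected, the half-integers occur in pairs, so $Y_a$ is a Laurent monomial. For $a=o$, all four $\varepsilon_d$ are equal, both before and after the exchange, and $Y_o$ is a ratio of the two terms of~$Q$. This gives \eqref{eq:W1}.

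If $o=a+d$ is adjacent to $a$, then $Q_0$ is a unit, so \eqref{eq:W3} holds. The sign $\varepsilon_d$ changes from $-1$ to $1$, which multiplies $Y_a$ by $Q/Q_0$ if $d=\pm e_1$, and by $Q_0/Q$ if $d=\pm e_2$. Since $Q=y_o\,y_{o^+}$ and $Q-Q_0\in y_aC_a(H)$, we get \eqref{eq:W2}.

For any other $a\ne o$, the monomial $Y_a$ does not change. (If $o$ is a diagonal neighbor of $a$, their two common neighbors have the same height, so $y_o$ cancels from~$Y_a$.) Moreover, $Q_0=Q$ is irreducible, and some neighbor of $o$ lies outside the $3\times3$ block centered at~$a$. In the corresponding variable, $Q$ has width $1$ and $W_a$ has width $0$. This proves \eqref{eq:W3}, and Lemma~\ref{lem:W} applies.
\end{proof}

\end{document}
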